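\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem*{propositionu}{Proposition}
\newtheorem*{corollaryu}{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\makeatletter\let\c@equation\c@subsubsection\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
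\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Isoc}{\mathrm{Isoc}^\dagger}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Dd}[1]{\sD^\dagger_{#1\Q}}
\newcommand{\RG}[1]{\bR\underline{\Gamma}^\dagger_{#1}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\tate}[1]{\langle #1\rangle}
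\newcommand{\isomto}{\overset{\cong}{\longrightarrow}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}}

\title[Compactly supported rigid and $\mathscr{D}$-module cohomology]{A short proof of the comparison between compactly supported rigid and $\pmb{\mathscr{D}}$-module cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Lazda proved that the compactly supported rigid cohomology of an overconvergent isocrystal of Frobenius type agrees with that of the associated arithmetic $\sD$-module. We give a shorter proof. All the $\sD^\dagger$-modules that occur are generated, under cones and direct summands, by isocrystals on complements of divisors in the ambient formal scheme. The comparison map is induced by tensoring with an explicit bimodule on the generic fibre, and this generation result reduces its analytic properties to one calculation with Banach spaces.
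\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Berthelot introduced two $p$-adic cohomology theories with coefficients for varieties in characteristic $p$. Rigid cohomology is the de Rham cohomology of analytic tubes, and its coefficients are overconvergent isocrystals. Arithmetic $\sD$-modules live on formal schemes, and by the work of Caro and of Caro--Tsuzuki \cite{CT12} they have six operations in the presence of Frobenius. To an overconvergent isocrystal $E$ of Frobenius type on a variety $X$ one can attach a complex $\rho_X(E)$ of arithmetic $\sD$-modules. This is due to Caro \cite{Car09,Car11} when $X$ is smooth, and to Abe \cite{Abe19} in general.

Since $\rho_X(E)$ is constructed by gluing and descent, its cohomology cannot be read off from the definition. The main result of Abe and Lazda \cite{AL22} identifies its compactly supported cohomology, and the purpose of this article is to give a simpler proof of that result. A variety is called realisable if it can be immersed in a smooth and proper formal scheme.

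\begin{theoremu}[\ref{theo: main}]
For every realisable variety $f\colon X\to \mathrm{Spec}(k)$ and every overconvergent isocrystal $E$ of Frobenius type on $X$, the graded $K$-vector spaces $\rH^*_{c,\rig}(X,E)$ and $\rH^*(f_!\rho_X(E))$ are finite dimensional and canonically isomorphic.
\end{theoremu}

There are two earlier approaches. Fix an immersion of $X$ into a smooth and proper formal scheme $\fP$, with specialisation map $\spe\colon\fP_K\to\fP$. Abe and Lazda push constructible isocrystals forward along $\spe$. They construct a $\sD^\dagger$-action on the result using resolutions adapted to a stratification, with a topology on each term. They then lift the analytic trace map of \cite{AL20} through these resolutions in order to prove overholonomicity. Lazda \cite{Laz23} goes in the other direction, by a completed pullback along $\spe$ which he credits to Abe. Using a vanishing theorem in log rigid cohomology, he proves that this functor is an equivalence onto a derived category of constructible isocrystals. He deduces a comparison for ordinary cohomology on all realisable varieties. (Qin \cite{Qin26} has recently related rigid cohomology to a larger category of solid arithmetic $\sD$-modules, but does not compare its operations in detail with those on overholonomic complexes.)

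We take from \cite{AL22} the insight that the right object to study is $\tau_X(E):=\bD_X\rho_X(E^\vee)$, which should correspond to the extension by zero of $E$ from the tube of $X$. We take from \cite{Laz23} the idea of pulling back along $\spe$ and landing among constructible modules. The simplification comes from the following d\'evissage.

\begin{propositionu}[\ref{prop: generation}]
The complex $\tau_X(E)$ lies in the thick subcategory generated by the modules $\spe_*G$, where $G$ is an overconvergent isocrystal of Frobenius type on the complement of a divisor in the special fibre of $\fP$.
\end{propositionu}

The reason is that an isocrystal on a smooth subvariety is locally a direct summand of one that extends to an open subset of the ambient space. To see this we push it forward along a finite \'etale map to affine space, a device due to Kedlaya \cite{Ked05,Ked06}. The d\'evissage takes place inside the fixed formal scheme $\fP$, so we never have to compare direct images, and no analytic trace map appears.

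We define the pullback along $\spe$ as an ordinary derived tensor product, $\cM^\an=\sT\otimes^\bL_{\sD^\dagger}\cM[-\dim \fP]$. Here $\sT$ is the sheaf of arithmetic differential operators with analytic functions as coefficients. Tate's acyclicity theorem shows that this functor preserves de Rham cohomology, and the Baire category theorem computes it on the generators. Its other properties follow by d\'evissage and by looking at fibres.

\begin{theoremu}[\ref{theo: recover}]
The complex $\tau_X(E)^\an$ is canonically isomorphic to the extension by zero to $\fP_K$ of the realisation of $E$ on the tube of $X$.
\end{theoremu}

Both compactly supported cohomologies are groups of morphisms into the structure sheaf, so the functor $(-)^\an$ itself gives the comparison map. This map is injective by adjunction. On the generators, its source and target have the same dimension by Kedlaya's Poincar\'e duality. As in \cite{AL22}, the theorem has a consequence for ordinary cohomology.

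\begin{corollaryu}[\ref{cor: ordinary}]
If in addition $X$ is smooth or proper, then $\rH^*_{\rig}(X,E)$ and $\rH^*(f_+\rho_X(E))$ are canonically isomorphic.
\end{corollaryu}

No result of \cite{AL20}, \cite{AL22} or \cite{Laz23} is used. We rely on the theory needed to define $f_!\rho_X(E)$, which includes \cite{CT12}, on Kedlaya's duality theorem, and on de Jong's alterations. All of these are also used in \cite{AL22}. We do not reprove the results of \cite{AL22,Laz23} on arbitrary constructible isocrystals.

The article is organised as follows. In \S\ref{sec: prelim} we prove two elementary lemmas on tubes, and state what we need from the two cohomology theories. The d\'evissage is carried out in \S\ref{sec: devissage}. In \S\ref{sec: pullback} we define $(-)^\an$ and compute it on the generators. In \S\ref{sec: comp} we compute it on $\tau_X(E)$, and deduce the comparison.

\subsection*{Notation and conventions}

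\begin{itemize}
\item $\cV$ is a complete discrete valuation ring, with fraction field $K$ of characteristic $0$ and perfect residue field $k$ of characteristic $p$. We fix a lift to $\cV$ of a power of the Frobenius of $k$.
\item Varieties are separated and of finite type over $k$. Subschemes are locally closed. Neither theory sees nilpotents, so we give all of them the reduced structure.
\item $\fP,\fP',\ldots$ denote smooth and proper formal $\cV$-schemes. Their special fibres are $P,P',\ldots$ and their relative dimensions are $n,n',\ldots$, to be read one connected component at a time. Generic fibres are adic spaces, and $\sD_{\fP_K}$ is the sheaf of differential operators of finite order.
\item An object is \emph{of Frobenius type} if it is an iterated extension of objects, each isomorphic to its pullback by some power of Frobenius. We write $\Isoc(X)$ for the category of overconvergent isocrystals of Frobenius type on $X$.
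\item A thick subcategory is a strictly full triangulated subcategory closed under direct summands. We omit sheaf-theoretic inverse images from tensor products.
\end{itemize}

\section{Preliminaries}\label{sec: prelim}

\subsection{Frames and tubes}

By a \emph{frame} we mean a pair $(X,\fP)$ with $X$ a subscheme of $P$. A morphism $u\colon (X',\fP')\to(X,\fP)$ is a morphism $\fP'\to\fP$ taking $X'$ into $X$. We use the same letter for the induced maps of varieties and of generic fibres. An \emph{unramified point} of $(X,\fP)$ is a morphism
\[ x\colon(\mathrm{Spec}(k'),\mathrm{Spf}(\cV'))\to(X,\fP),\]
where $\cV'$ is the ring of integers of a finite unramified extension of $K$, with residue field $k'$. Every closed point of $X$ lifts to an unramified point, because $\fP$ is smooth.

The tube $\tube{X}\subset\fP_K$ is the set of points whose rank one generalisation specialises into $X$. It is stable under generalisation. It is open if $X$ is closed, and closed if $X$ is open. We restrict the sheaves $\cO$ and $\sD$ from $\fP_K$ to $\tube{X}$, and write $i_!$ for extension by zero from $\tube{X}$ to $\fP_K$. An isocrystal $E\in\Isoc(X)$ has a realisation $E_\fP$. This is a $\sD_{\tube{X}}$-module which is \emph{lisse}, that is, locally free of finite rank over $\cO_{\tube{X}}$.

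An open subscheme $U\subset P$ is \emph{strongly affine} if it is locally the non-vanishing locus of one function. On each connected component of $P$, it is then either empty or the complement of a divisor. Affine open subschemes are strongly affine since $P$ is regular, and preimages of strongly affine opens are strongly affine. For $E\in\Isoc(U)$, the sheaf $i_!E_\fP$ is the usual $j^\dagger\cO_{\fP_K}$-module attached to $E$.

\subsection{Constructible modules}

Following Le Stum \cite{LS16}, we call a $\sD_{\tube{X}}$-module \emph{constructible} if $X$ has a finite partition into subschemes on whose tubes it is lisse. We impose no convergence condition. The stalks of a constructible module are free, so pullback along a morphism of frames is exact on constructible modules.

\begin{lemma}\label{lemma: cons}
Constructible modules are stable under kernels, cokernels and extensions. A constructible module $\sF$ on $\tube{X}$ vanishes if $x^*\sF=0$ for all unramified points $x$ of $(X,\fP)$. Consequently, a morphism of constructible modules is determined by its fibres at unramified points, and is an isomorphism if they are.
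\end{lemma}

\begin{proof}
After refining partitions we may assume that all the given modules are lisse. Extensions of lisse modules are lisse. Near any point of $\tube{X}$, a morphism of lisse modules extends to a horizontal morphism of vector bundles with connection on an open subset of $\fP_K$. Its kernel and cokernel are coherent modules with connection, and hence locally free.

If $\sF$ is lisse and non-zero, then it has positive rank on a non-empty open subset of $\tube{X}$. This subset contains a point of rank one. Such a point is interior to $\tube{X}$ in $\fP_K$, so the subset also contains a rigid point. The rigid point lies in the tube of a closed point of $X$. That tube is an open polydisc, so it is connected and contains an unramified point $x$. Therefore $x^*\sF\neq0$. For the last assertion, apply this to the image, kernel and cokernel.
\end{proof}

\subsection{Descent for functions}

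The next lemma is close to the degree zero part of Tsuzuki's proper descent theorem \cite{Tsu03}. It has a short direct proof.

\begin{lemma}\label{lemma: descent}
Let $(X,\fP)$ be a frame and $u\colon\fP'=\widehat{\PP}^N_\fP\to\fP$ the projection. Let $Y'\subset P'$ be a closed subscheme such that $X'=Y'\cap u^{-1}(X)$ surjects onto $X$. Put $X''=X'\times_XX'$ and $\fP''=\fP'\times_\fP\fP'$, with projections $p_1,p_2$ to $\fP'$ and $w$ to $\fP$. Then $\tube{X'}\to\tube{X}$ is surjective, and the following sequence is exact:
\[ 0\longrightarrow\cO_{\tube{X}}\longrightarrow u_*\cO_{\tube{X'}}\xrightarrow{\;p_1^*-p_2^*\;}w_*\cO_{\tube{X''}}.\]
\end{lemma}

\begin{proof}
Represent $\xi\in\tube{X}$ by a map $\mathrm{Spa}(C,C^+)\to\fP_K$, with $C$ complete and algebraically closed. Its rank one generalisation reduces to a point of $X$ with values in the residue field of $C^\circ$. Lift that point to $X'$, and lift its projective coordinates to $\PP^N(C^\circ)=\PP^N(C)$. This gives $\xi'\in\tube{X'}$ above $\xi$, and proves surjectivity. The smooth maps $u,p_1,p_2$ induce faithfully flat, hence injective, maps of local rings. In particular the sequence is exact on the left.

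Let $g$ be a section of the kernel of $p_1^*-p_2^*$ near $\xi$. On a small affinoid neighbourhood $V'\subset\tube{Y'}$ of $\xi'$, it is represented by a function $g'$. Since $u$ is smooth, $V=u(V')$ is a quasi-compact open neighbourhood of $\xi$. Consider the function $p_1^*g'-p_2^*g'$ on $V'\times_VV'$. Every point of this space above $\tube{X}$ lies in $\tube{X''}$, so the function has zero germ there. By the identity theorem, it vanishes on each connected component containing such a point. The image of the remaining components is a quasi-compact open $V_1$ disjoint from $\tube{X}$. The closure of $V_1$ consists of specialisations of points of $V_1$, so it does not contain $\xi$.

After shrinking $V$ around $\xi$, and $V'$ with it, we therefore have $p_1^*g'=p_2^*g'$. Faithfully flat descent \cite{BG98} gives $g'=u^*g_0$ for some $g_0\in\cO(V)$. Now any $\zeta'\in\tube{X'}$ above $V$ is the image under $p_1$ of a point $\zeta''\in\tube{X''}$ with $p_2(\zeta'')\in V'$. The germ of $p_1^*(g-u^*g_0)=p_2^*(g-u^*g_0)$ at $\zeta''$ is zero, and so the germ of $g-u^*g_0$ at $\zeta'$ is zero. Thus $g=u^*g_0$ above $V$.
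\end{proof}

\subsection{Rigid cohomology with compact support}

Let $(X,\fP)$ be a frame and $E\in\Isoc(X)$. Choose an open subset $V\subset\fP_K$ in which $\tube{X}$ is closed, and on which $E_\fP$ extends to a lisse module $\sE_V$. In the language of adic spaces, Berthelot's definition \cite[\S6.4]{LS07} says that $\rH^q_{c,\rig}(X,E)$ is the local cohomology group $\rH^q_{\tube{X}}(V,\Omega^\bullet_V\otimes\sE_V)$. The Spencer resolution identifies $\Omega_V^\bullet\otimes\sE_V$ with $\bR\cH om_{\sD_V}(\sE_V^\vee,\cO_V)$. Moreover, $i_!E^\vee_\fP$ is the extension by zero from $V$ of $\sE_V^\vee\otimes\Z_{\tube{X}}$. Hence
\begin{equation}\label{eqn: rig ext}
\rH^q_{c,\rig}(X,E)=\Hom_{\bD(\sD_{\fP_K})}(i_!E^\vee_\fP,\cO_{\fP_K}[q]).
\end{equation}

\begin{theorem}[Kedlaya {\cite[Theorems 1.2.1--1.2.3]{Ked06}}]\label{theo: Ked}
If $X$ is smooth of pure dimension $d$ and $E\in\Isoc(X)$, then the Poincar\'e pairing between $\rH^q_{c,\rig}(X,E)$ and $\rH^{2d-q}_\rig(X,E^\vee)$ is a perfect pairing of finite dimensional spaces.
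\end{theorem}

Kedlaya states this for $F$-isocrystals. It passes to extensions by the five lemma.

\subsection{Arithmetic \texorpdfstring{$\pmb{\mathscr{D}}$}{D}-modules}\label{sec: Dmod}

Let $\bD^b_\hol(\fP)\subset\bD^b_{\mathrm{coh}}(\Dd{\fP})$ be the full subcategory of overholonomic complexes whose cohomology sheaves are of Frobenius type. We use the following standard facts, for which see \cite[\S4.3]{Ber02} and \cite[\S1.1]{AC18}.
\begin{enumerate}
\item[(D1)] Bounded coherent complexes are perfect \cite[\S4.4]{Ber00}. On an affine open, coherent modules are generated by their global sections and have no higher cohomology \cite[\S3.6]{Ber96}.
\item[(D2)] For $u\colon\fP'\to\fP$, the functor $u^!\cM=\sD^\dagger_{\fP'\to\fP,\Q}\otimes^\bL_{\Dd{\fP}}\cM[n'-n]$ preserves $\bD^b_\hol$. For each subscheme $X\subset P$ there is a local cohomology functor $\RG{X}$. It satisfies $\RG{X}\RG{Z}=\RG{X\cap Z}$ and $u^!\RG{X}=\RG{u^{-1}(X)}u^!$. For $Z$ closed in $X$ there is an exact triangle $\RG{Z}\to\RG{X}\to\RG{X\setminus Z}\overset{+1}{\to}$.
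\item[(D3)] Let $\pi\colon\fP\to\mathrm{Spf}(\cV)$ be the structure map. For $\cM\in\bD^b_\hol(\fP)$, the complex $\pi_+\cM=\bR\Gamma(\fP,\Omega^\bullet_\fP\otimes\cM)[n]$ has finite dimensional cohomology. The functor $\pi_+$ is left adjoint to $\pi^!$, and $\pi^!K=\cO_{\fP\Q}[n]$.
\end{enumerate}
The category $\bD^b_\hol(X)$ consists of those $\cM\in\bD^b_\hol(\fP)$ with $\cM\cong\RG{X}\cM$, and it has a duality $\bD_X$. If $g\colon X'\to X$ is induced by a morphism of frames $u$, then by definition
\[ g^!=\RG{X'}u^!,\qquad g_+=u_+,\qquad g^+=\bD_{X'}g^!\bD_X,\qquad g_!=\bD_Xg_+\bD_{X'}.\]

\subsubsection{}\label{sec: rho}
We now recall the functor $\rho_X\colon\Isoc(X)\to\bD^b_\hol(X)$. For $X$ smooth of dimension $d$ it is $\spe_+[-d]$, where $\spe_+$ is Caro's functor \cite{Car09,Car11}. This functor takes overholonomic values by \cite{CT12}, and on the complement of a divisor in $P$ it is Berthelot's $\spe_*$ \cite[\S4.4]{Ber96}. It commutes with duality, and $\spe_+[d]$ commutes with extraordinary pullback, compatibly with composition. See \cite[Propositions 4.1.8 and 4.3.1]{Car09}, and \cite{Car11} in general. Hence $\rho$ commutes with $g^+$ for morphisms of smooth varieties. Abe \cite[\S3]{Abe19} extends $\rho$, together with this compatibility, to all varieties by descent. Put
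\[ \tau_X(E):=\bD_X\rho_X(E^\vee)\in\bD^b_\hol(\fP),\]
so that $\tau_X=\spe_+[d]$ in the smooth case. All that we need from the construction is the following.
\begin{enumerate}
\item[(S1)] The functor $\tau_X$ is additive. For each morphism of frames $u\colon(X',\fP')\to(X,\fP)$ there is an isomorphism $c_u\colon\RG{X'}u^!\tau_X(E)\isomto\tau_{X'}(u^*E)$, natural in $E$ and compatible with composition.
\item[(S2)] If $U\subset P$ is strongly affine, then $\tau_U(E)=\spe_*(i_!E_\fP)[n]$, with Berthelot's $\sD^\dagger$-action. In particular $\spe_*(i_!E_\fP)$ is a coherent $\Dd{\fP}$-module. For a morphism $u\colon(u^{-1}(U),\fP')\to(U,\fP)$, the isomorphism $c_u$ is the natural one, which sends $1\otimes e$ to $u^*e$.
\end{enumerate}

\section{D\'evissage to complements of divisors}\label{sec: devissage}

\subsection{Extending isocrystals}

\begin{lemma}\label{lemma: extend}
Let $(X,\fP)$ be a frame with $X$ smooth, and let $E\in\Isoc(X)$. Every point of $X$ has an affine open neighbourhood $U\subset P$ such that $X\cap U$ is closed in $U$, and $E|_{X\cap U}$ is a direct summand of $G|_{X\cap U}$ for some $G\in\Isoc(U)$.
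\end{lemma}

\begin{proof}
After shrinking, $X$ is closed in an affine open $U$ and is \'etale over $\A^d_k$. In characteristic $p$, an affine variety which is \'etale over $\A^d_k$ also admits a \emph{finite} \'etale map $h\colon X\to\A^d_k$ \cite[Proposition 5.2]{Ach17}. Lifting the $d$ coordinate functions extends $h$ to a map $\tilde h\colon U\to\A^d_k$.

Finite \'etale pushforward of overconvergent isocrystals \cite[\S5.1]{Tsu02} is exact, and commutes with base change and with Frobenius pullback. Thus $G:=\tilde h^*h_*E$ lies in $\Isoc(U)$. Its restriction to $X$ is $h^*h_*E$. This has $E$ as a direct summand, because the diagonal is open and closed in $X\times_{\A^d_k}X$.
\end{proof}

\subsection{Generators}

\begin{definition}
A \emph{generator} on $\fP$ is a complex $\tau_U(G)$, with $U\subset P$ strongly affine and $G\in\Isoc(U)$. We denote by $\cC(\fP)$ the thick subcategory of $\bD^b_\hol(\fP)$ generated by these complexes.
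\end{definition}

By (D2) and (S1), the functor $u^!$ takes generators to generators. It therefore takes $\cC(\fP)$ into $\cC(\fP')$.

\begin{proposition}\label{prop: generation}
For every frame $(X,\fP)$ and every $E\in\Isoc(X)$, we have $\tau_X(E)\in\cC(\fP)$.
\end{proposition}

\begin{proof}
For $Z$ closed in $X$, (D2) and (S1) give an exact triangle
\[ \tau_Z(E|_Z)\to\tau_X(E)\to\tau_{X\setminus Z}(E|_{X\setminus Z})\overset{+1}{\to}.\]
By Noetherian induction, we may replace $X$ by any non-empty open subscheme. By Lemma \ref{lemma: extend} and additivity, we may then assume that $X=V(g_1,\ldots,g_r)$ in an affine open $U\subset P$, and that $E=G|_X$ with $G\in\Isoc(U)$.

We now induct on $r$. For $r=0$ we have a generator. For $r>0$, apply the triangle to the closed subscheme $X$ of $V(g_1,\ldots,g_{r-1})$. The other two terms come from subschemes defined by $r-1$ equations, in the affine opens $U$ and $D(g_r)$ respectively.
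\end{proof}

\section{Pulling back along \texorpdfstring{$\spe$}{sp}}\label{sec: pullback}

\subsection{Inductive systems of Banach spaces}

Let $T=(T_1,\ldots,T_r)$ be variables. For a $K$-Banach space $W$, we write $W\tate{T}$ for the space of series $\sum w_\nu T^\nu$ with $w_\nu\to0$.

By an \emph{ind-Banach space} we mean a sequence $W_1\to W_2\to\cdots$ of Banach spaces and continuous linear maps, regarded as an ind-object. We apply functors such as $W\mapsto W\tate{T}$ and completed tensor products term by term. We call a complex of ind-Banach spaces exact if its colimit is an exact complex of vector spaces. The next lemma is a form of Grothendieck's factorisation theorem.

\begin{lemma}\label{lemma: Baire}
If $W'\to W\to W''$ is an exact sequence of ind-Banach spaces, then so is $W'\tate{T}\to W\tate{T}\to W''\tate{T}$.
\end{lemma}

\begin{proof}
After reindexing, both maps are given term by term. Each $W'_m$ is the union of the closed subspaces $\ker(W'_m\to W''_l)$, so by Baire's theorem it equals one of them. Hence the second sequence is a complex.

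An element in the kernel of its second map is represented by a null family in the Banach space $Z=\ker(W_m\to W''_l)$, for some $m\leq l$. By exactness, $Z$ is the union of the images of the Banach spaces $H_s=W'_s\times_{W_s}Z$ for $s\geq m$. By Baire's theorem, one of these images is not meagre. The open mapping theorem then shows that $H_s\to Z$ is surjective and open. Our null family therefore lifts to a null family in $H_s$, which we project to $W'_s$.
\end{proof}

\subsection{The transfer bimodule}\label{sec: transfer}

Let $\fU\subset\fP$ be an affine open with \'etale coordinates $t_1,\ldots,t_n$, and put
\[ A=\Gamma(\fU,\cO_{\fP\Q}),\qquad D^{(m)}=\Gamma(\fU,\widehat{\sD}^{(m)}_{\fP\Q}),\qquad D^\dagger=\colim_mD^{(m)}=\Gamma(\fU,\Dd{\fP}).\]
The level $m$ divided powers of the derivations $\partial_j$ identify $D^{(m)}$, as a left Banach $A$-module, with $A\tate{T_1,\ldots,T_n}$. Thus $D^\dagger$ is an ind-Banach $A$-module.

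Let $u\colon\fP'\to\fP$ be a morphism. Call an affinoid open $V\subset\fP'_K$ \emph{small} if it maps into $\fU_K$ for some $\fU$ as above. With $B=\cO(V)$, define
\[ \sT_u(V):=B\hot_AD^\dagger=\Big\{\sum_\nu b_\nu\partial^{[\nu]}\;\Big|\;b_\nu\in B,\ \Vert b_\nu\Vert\leq c\eta^{|\nu|}\text{ for some }c>0,\ \eta<1\Big\}.\]
This does not depend on $\fU$, since shrinking $\fU$ changes $D^{(m)}$ by completed extension of scalars. It is a right $D^\dagger$-module, and it has the commuting integrable connection
\[ \nabla(b\otimes Q)=db\otimes Q+\sum_jb\,u^*(dt_j)\otimes\partial_jQ.\]
Take a finite affinoid cover of $V$. The augmented \v{C}ech complex of $\cO$ is exact by Tate's theorem, and that of $\sT_u$ is a colimit of complexes obtained from it by applying $(-)\tate{T}$. It is therefore exact by Lemma \ref{lemma: Baire}. It follows that $\sT_u$ extends to a sheaf of $(\sD_{\fP'_K},\Dd{\fP})$-bimodules on $\fP'_K$, with no higher cohomology on small affinoids. We write $\sT_\fP$ for $\sT_{\mathrm{id}}$.

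\begin{definition}
For $\cM\in\bD^b_\hol(\fP)$, we put $\cM^\an:=\sT_\fP\otimes^\bL_{\Dd{\fP}}\cM\,[-n]\in\bD^b(\sD_{\fP_K})$.
\end{definition}

This plays the role of the rigidification functor of \cite{Laz23}. We do not need to compare the two.

\begin{proposition}\label{prop: dR}
The natural map $\cM\to\bR\spe_*\cM^\an[n]$ is an isomorphism in $\bD(\sD_{\fP\Q})$. Hence there are isomorphisms $\rH^q(\pi_+\cM)\cong\rH^{q+2n}(\fP_K,\Omega^\bullet_{\fP_K}\otimes\cM^\an)$, functorial in $\cM$.
\end{proposition}

\begin{proof}
We have $\sT_\fP(\fU_K)=D^\dagger$, and there is no higher cohomology on $\fU_K$. So $\Dd{\fP}\to\bR\spe_*\sT_\fP$ is an isomorphism of $(\sD_{\fP\Q},\Dd{\fP})$-bimodules. The first claim follows because $\cM$ is perfect. The second follows from the first, by (D3) and the projection formula for the locally free modules $\Omega^j_\fP$.
\end{proof}

\subsection{Calculation on generators}

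\begin{proposition}\label{prop: key}
Let $U\subset P$ be strongly affine, let $G\in\Isoc(U)$, and put $\sE=i_!G_\fP$. For every $u\colon\fP'\to\fP$ there is a $\sD_{\fP'_K}$-linear isomorphism
\[ \mu_u\colon\sT_u\otimes^\bL_{\Dd{\fP}}\spe_*\sE\isomto u^*\sE\]
sending $1\otimes e$ to $u^*e$. In particular, $\mu:=\mu_{\mathrm{id}}$ is an isomorphism $\tau_U(G)^\an\cong i_!G_\fP$.
\end{proposition}

\begin{proof}
Take $\fU$, $A$, $V$ and $B$ as in \S\ref{sec: transfer}, with $U\cap\fU=D(g)$ for a function $g$ on $\fU$. Let $\lambda$ run through a sequence in $\sqrt{|K^\times|}$ increasing to $1$, and let $A_\lambda$ be the ring of functions on the affinoid $\{|g|\geq\lambda\}\subset\fU_K$. For $\lambda$ close to $1$, the realisation of $G$ is given on this affinoid by a finite projective $A_\lambda$-module $M_\lambda$. Writing $M$ for the ind-Banach module $(M_\lambda)_\lambda$, we have
\[ \Gamma(\fU,\spe_*\sE)=M,\qquad\Gamma(V,u^*\sE)=B\hot_AM.\]
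By overconvergence, for each $e\in M$ and $\eta<1$ there is a $\lambda$ such that $\Vert\partial^{[\nu]}e\Vert\eta^{|\nu|}\to0$ in $M_\lambda$. Berthelot's action of $D^\dagger$ is defined by summing the resulting series \cite[\S4.4]{Ber96}. Hence $Q\mapsto Qe$ is a morphism $D^\dagger\to M$ of ind-Banach $A$-modules. Applying $B\hot_A-$ to these morphisms defines
\[ \mu_u\colon(b\otimes Q)\otimes e\longmapsto b\otimes Qe.\]
This map is horizontal by the formula for $\nabla$, and it is compatible with shrinking $\fU$ and $V$.

By (S2) and (D1), the module $\spe_*\sE$ has a resolution on $\fU$ by finite free $\sD^\dagger$-modules, which stays exact on global sections. So we obtain an exact complex
\[ C=[\cdots\to L_1\to L_0\to M\to0]\]
of ind-Banach $A$-modules, in which each $L_b$ is a finite direct sum of copies of $D^\dagger$. The cone of $\mu_u$ is represented by a complex of sheaves whose sections on $V$ are $B\hot_AC$. It suffices to show that this complex is exact.

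Choose a surjection $A\tate{T}\to B$, and a resolution $F_\bullet\to B$ by finite free $A\tate{T}$-modules. Consider the double complex $F_a\hot_AC_b$, whose indices are both bounded below. For fixed $a$, it is a finite direct sum of copies of $C\tate{T}$, which is exact by Lemma \ref{lemma: Baire}. We are done if, for fixed $b$, it is a resolution of $B\hot_AC_b$. For this it is enough that $F_\bullet\hot_AW$ be a resolution of $B\hot_AW$ when $W=D^{(m)}$ or $W=M_\lambda$.

In the first case $-\hot_AW$ is the functor $(-)\tate{T'}$ in $n$ new variables, and Lemma \ref{lemma: Baire} applies. In the second case $W$ is a direct summand of a finite free $A_\lambda$-module, so we may take $W=A_\lambda$. On finite $A\tate{T}$-modules, $-\hot_AA_\lambda$ is extension of scalars along $A\tate{T}\to A_\lambda\tate{T}$. This map is flat, since it comes from an open immersion of affinoids.
\end{proof}

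\subsection{Functoriality}

\begin{proposition}\label{prop: base change}
Let $\cM\in\cC(\fP)$.
\begin{enumerate}
\item The cohomology sheaves of $\cM^\an$ are constructible.
\item For $u\colon\fP'\to\fP$ there is an isomorphism $b_u\colon\bL u^*\cM^\an\isomto(u^!\cM)^\an$, natural in $\cM$ and compatible with composition.
\item If $\cM=\tau_U(G)$ is a generator, then $\mu$ and $c_u$ identify $b_u$ with the identity of $u^*i_!G_\fP$.
\item For an unramified point $x$ of $(P,\fP)$, we have $x^*\cH^q(\cM^\an)\cong\rH^q(x^!\cM)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: cons}, the complexes satisfying (1) form a thick subcategory. It contains the generators by Proposition \ref{prop: key}.

For (2), let $v\colon\fP''\to\fP'$ be a second morphism. There are maps of bimodules
\begin{equation}\label{eqn: mult}
v^*\sT_u\longrightarrow\sT_{uv}\longleftarrow\sT_v\otimes_{\Dd{\fP'}}\sD^\dagger_{\fP'\to\fP,\Q}.
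\end{equation}
The first is extension of coefficients. The second is $(b\otimes Q')\otimes R\mapsto b\otimes Q'R$. It makes sense because, with the evident notation on $\fP'$, the sections of $\sD^\dagger_{\fP'\to\fP,\Q}$ are $A'\hot_AD^\dagger$, and each $A'\hot_AD^{(m)}$ is a Banach $D'^{(m)}$-module. Put $\cM_u=\sT_u\otimes^\bL_{\Dd{\fP}}\cM[-n]$. Applying \eqref{eqn: mult} to the pair $(\mathrm{id},u)$, we obtain natural morphisms
\[ \bL u^*\cM^\an\overset{\alpha}{\longrightarrow}\cM_u\overset{\beta}{\longleftarrow}(u^!\cM)^\an.\]

Suppose that $\cM$ is a generator, and let $\sE$ be as in Proposition \ref{prop: key}. That proposition and (S2) identify each of the three terms with $u^*\sE$, in such a way that the class of $1\otimes e$ goes to $u^*e$. Both $\alpha$ and $\beta$ preserve these classes, and the sections $u^*e$ generate $u^*\sE$ over $\cO$. So $\alpha$ and $\beta$ are both identified with the identity. They are therefore isomorphisms for every $\cM\in\cC(\fP)$. We set $b_u=\beta^{-1}\alpha$, and (3) holds.

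Compatibility with composition follows from the diagram
\[ \xymatrix@R=1.6em{
\bL v^*\bL u^*\cM^\an\ar[r]\ar[dr] & \bL v^*\cM_u\ar[d] & \bL v^*(u^!\cM)^\an\ar[l]\ar[d]\\
& \cM_{uv} & (u^!\cM)_v\ar[l]\\
& & (v^!u^!\cM)^\an\ar[u]\ar[ul]
}\]
whose arrows all come from \eqref{eqn: mult}. It commutes because the multiplication of transfer bimodules is associative.

Finally, on a formal scheme of relative dimension $0$ the functor $(-)^\an$ is the identity. Constructible modules are flat over $\cO$, so (4) is the case $u=x$ of (2).
\end{proof}

\section{The comparison theorems}\label{sec: comp}

\subsection{Recovering the isocrystal}

Let $(X,\fP)$ be a frame and $E\in\Isoc(X)$. By Proposition \ref{prop: generation}, we may apply Proposition \ref{prop: base change} to $\tau_X(E)$. For an unramified point $x$ of $(P,\fP)$, the complex $x^!\tau_X(E)$ is $x^*E$ in degree $0$ if $x$ lands in $X$, and is zero otherwise. This follows from (S1), (S2) and (D2). By Lemma \ref{lemma: cons}, $\tau_X(E)^\an$ is therefore concentrated in degree $0$ and vanishes outside $\tube{X}$. In other words,
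\[ \tau_X(E)^\an=i_!\Phi_X(E)\]
for a constructible module $\Phi_X(E)$ on $\tube{X}$, which depends additively on $E$.

Let $u\colon(X',\fP')\to(X,\fP)$ be a morphism of frames. Let $Y'$ be the closure of $X'$, and put $\cN=u^!\tau_X(E)$. The three terms of
\begin{equation}\label{eqn: roof}
\cN\longleftarrow\RG{Y'}\cN\longrightarrow\RG{X'}\cN
\end{equation}
lie in $\cC(\fP')$, by (S1) and Proposition \ref{prop: generation}. Both arrows become isomorphisms under $x^!$ for every unramified point $x$ of $(X',\fP')$. So they become isomorphisms after applying $(-)^\an$ and restricting to $\tube{X'}$. Combining them with $b_u$ and $c_u$ gives
\[ \phi_u\colon u^*\Phi_X(E)\isomto\Phi_{X'}(u^*E).\]
These isomorphisms are natural in $E$. They are also compatible with composition, because $b_u$ and $c_u$ are, and because the identification $\RG{X''}v^!\RG{X'}u^!\cong\RG{X''}(uv)^!$ implicit in (S1) is itself induced by \eqref{eqn: roof}. In particular, for each unramified point $x$ of $(X,\fP)$ we have
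\[ \phi_x\colon x^*\Phi_X(E)\isomto x^*E_\fP.\]

\begin{theorem}\label{theo: recover}
There is a unique $\sD_{\tube{X}}$-linear map $\theta\colon\Phi_X(E)\to E_\fP$ such that $x^*\theta=\phi_x$ for all unramified points $x$ of $(X,\fP)$. It is an isomorphism, natural in $E$ and compatible with pullback. Thus $\tau_X(E)^\an\cong i_!E_\fP$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma: cons}, such a map is unique, and is an isomorphism natural in $E$. If $\theta$ exists for $E$, then it exists for each direct summand of $E$, by composing with the inclusion and the projection. It also exists for each pullback $u^*E$, where it is $u^*\theta\circ\phi_u^{-1}$. Only existence remains, and we prove it in three steps.

\step{1}{$X$ is a strongly affine open subscheme of $P$.}
Take $\theta=\mu$. It has the required fibres by Proposition \ref{prop: base change}(3).

\step{2}{$X$ is smooth.}
By Lemma \ref{lemma: extend}, Step 1 and the remarks above, $\theta$ exists on the members $X_j$ of a finite open cover of $X$. These maps agree on overlaps by uniqueness. The tubes $\tube{X_j}$ form a finite closed cover of $\tube{X}$, and morphisms of sheaves glue along such a cover.

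\step{3}{$X$ is arbitrary.}
By de Jong's theorem \cite[Theorem 4.1]{dJ96}, the closure of $X$ in $P$ is the image of a smooth projective variety $Y'$. Embed $Y'$ in $\PP^N_P$ over $P$, and use the notation of Lemma \ref{lemma: descent}. Since $X'$ is smooth, Step 2 gives a map
\[ \theta'\colon u^*\Phi_X(E)\to u^*E_\fP\]
whose fibre at an unramified point $x'$ is $\phi_{ux'}$. The maps $p_1^*\theta'$ and $p_2^*\theta'$ have the same fibre $\phi_{wx''}$ at every unramified point $x''$ of $(X'',\fP'')$, so they are equal.

Now tensor the sequence of Lemma \ref{lemma: descent} with the locally free module $E_\fP$. We find that, for each local section $s$ of $\Phi_X(E)$, there is a unique section $\theta(s)$ of $E_\fP$ with $u^*\theta(s)=\theta'(u^*s)$. The resulting map $\theta$ is $\cO$-linear. It is horizontal because $\theta'$ is, and because pullback of $E_\fP$-valued $1$-forms along the smooth surjection $\tube{X'}\to\tube{X}$ is injective. Finally, every unramified point $x$ of $(X,\fP)$ lifts to $(X',\fP')$ after a further unramified extension. Hence $x^*\theta=\phi_x$.
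\end{proof}

\begin{remark}
Together with Proposition \ref{prop: dR}, the theorem gives $\bR\spe_*(i_!E_\fP)[n]\cong\bD_X\rho_X(E^\vee)$ in $\bD(\sD_{\fP\Q})$. A $\sD^\dagger$-linear version of this identification is proved in \cite{AL22}. There the $\sD^\dagger$-action on the left hand side has to be constructed first.
\end{remark}

\subsection{Compactly supported cohomologies}

Since $\pi^!K=\cO_{\fP\Q}[n]$, Proposition \ref{prop: key} gives $(\pi^!K)^\an=\cO_{\fP_K}$. The functor $(-)^\an$ therefore induces maps
\[ \gamma\colon\Hom_{\bD^b_\hol(\fP)}(\cM,\pi^!K[q])\longrightarrow\Hom_{\bD(\sD_{\fP_K})}(\cM^\an,\cO_{\fP_K}[q]).\]
By (D3), the source is the finite dimensional space $\rH^{-q}(\pi_+\cM)^\vee$.

\begin{proposition}\label{prop: gamma}
The map $\gamma$ is bijective for all $\cM\in\cC(\fP)$ and all $q\in\Z$.
\end{proposition}

\begin{proof}
Suppose that $\psi\colon\cM\to\pi^!K[q]$ satisfies $\psi^\an=0$. By Proposition \ref{prop: dR}, $\pi_+\psi$ is zero on cohomology, and hence zero in $\bD^b(K)$. The map $\pi_+\cM\to K[q]$ adjoint to $\psi$ factors through $\pi_+\psi$, so $\psi=0$. Thus $\gamma$ is injective.

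The complexes for which $\gamma$ is bijective for all $q$ form a thick subcategory. We may therefore take $\cM$ to be a generator $\tau_U(G)$, and assume that $\fP$ is connected. By Propositions \ref{prop: dR} and \ref{prop: key}, the source of $\gamma$ is dual to
\[ \rH^{2n-q}(\fP_K,\Omega^\bullet_{\fP_K}\otimes i_!G_\fP)=\rH^{2n-q}_\rig(U,G).\]
By Proposition \ref{prop: key} and \eqref{eqn: rig ext}, its target is $\rH^q_{c,\rig}(U,G^\vee)$. These spaces have the same finite dimension by Theorem \ref{theo: Ked}, so $\gamma$ is bijective.
\end{proof}

\begin{theorem}\label{theo: main}
Let $f\colon X\to\mathrm{Spec}(k)$ be a realisable variety, and let $E\in\Isoc(X)$. There are canonical isomorphisms of finite dimensional $K$-vector spaces
\[ \rH^q(f_!\rho_X(E))\isomto\rH^q_{c,\rig}(X,E),\qquad q\in\Z.\]
They are natural in $E$, independent of the choice of frame, and compatible with pullback along proper morphisms.
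\end{theorem}

\begin{proof}
Choose a frame $(X,\fP)$, and put $\cM=\tau_X(E^\vee)=\bD_X\rho_X(E)$. By definition, $f_!\rho_X(E)$ is the dual of $\pi_+\cM$. We obtain
\begin{align*}
\rH^q(f_!\rho_X(E))&\cong\Hom(\cM,\pi^!K[q]) &&\text{by (D3)}\\
&\cong\Hom(\cM^\an,\cO_{\fP_K}[q]) &&\text{by Propositions \ref{prop: generation} and \ref{prop: gamma}}\\
&\cong\Hom(i_!E^\vee_\fP,\cO_{\fP_K}[q]) &&\text{by Theorem \ref{theo: recover}}\\
&\cong\rH^q_{c,\rig}(X,E) &&\text{by \eqref{eqn: rig ext}.}
\end{align*}
Each step is natural in $E$, and the first space is finite dimensional.

A proper morphism $X'\to X$ of realisable varieties extends, using its graph, to a morphism of frames $u\colon(X',\fP')\to(X,\fP)$. For any such extension, $X'$ is closed in $u^{-1}(X)$. On the $\sD^\dagger$-module side, pullback sends $\psi\colon\cM\to\pi^!K[q]$ to the composite of $u^!\psi$ with
\[ \tau_{X'}(u^*E^\vee)\cong\RG{X'}u^!\cM\to u^!\cM.\]
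On the rigid side, it sends $\chi\colon i_!E_\fP^\vee\to\cO_{\fP_K}[q]$ to the composite of $\bL u^*\chi$ with the inclusion
\[ i_!(u^*E^\vee)_{\fP'}\to u^*i_!E^\vee_\fP.\]
The functor $(-)^\an$ takes the first displayed arrow to the second. Indeed, this can be checked on $\tube{X'}$, where it is the compatibility of $\theta$ with $\phi_u$. By Proposition \ref{prop: base change}(2) and (3), it also takes $u^!\psi$ to $\bL u^*\psi^\an$. This proves compatibility with proper pullback.

When $X'\to X$ is the identity, these pullback maps are the isomorphisms by which each theory is made independent of the frame. Any two frames for $X$ are dominated by their product, so the comparison does not depend on the frame either.
\end{proof}

\begin{corollary}\label{cor: ordinary}
In the situation of Theorem \ref{theo: main}, suppose that $X$ is smooth or proper. Then there are canonical isomorphisms $\rH^q(f_+\rho_X(E))\cong\rH^q_\rig(X,E)$ of finite dimensional $K$-vector spaces.
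\end{corollary}

\begin{proof}
For proper $X$, ordinary and compactly supported cohomology agree in both theories. For $X$ smooth, we may assume that it has pure dimension $d$. Then $\rho_X(E)=\bD_X\rho_X(E^\vee)[-2d]$ by \S\ref{sec: rho}, and Theorems \ref{theo: main} and \ref{theo: Ked} give
\[ \rH^q(f_+\rho_X(E))\cong\rH^{2d-q}(f_!\rho_X(E^\vee))^\vee\cong\rH^{2d-q}_{c,\rig}(X,E^\vee)^\vee\cong\rH^q_\rig(X,E).\qedhere\]
\end{proof}

\end{document}
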